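\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Sb}{\overline S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{cond}{Condition (Fin)}
\newtheorem{rem}{Remark}

\title{Stochastically stable overlap structures: Characterization, orthogonal features and exchangeable hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the random overlap structures that have finitely many overlap values and are stochastically stable in the sense of Aizenman and Contucci. Invariance is assumed under a single linear Gaussian cavity field only. The states of such a structure are shown to be non-negative combinations of orthonormal features, up to a common vector. The features can be labelled by positive numbers so that the states form a jointly exchangeable random hypergraph in the sense of Kallenberg, and the weight of a state is a marked product of powers of its labels. Conversely, every exchangeable hypergraph with summable weights that satisfies one balance condition is stochastically stable. This solves the characterization problem of Arguin and Chatterjee for finitely many overlap values, where the classification of Arguin and Aizenman required invariance under infinitely many cavity fields. Besides Ruelle cascades and their products, the class contains cascades over arbitrary finite partial orders and a structure for every non-zero graphon.
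\end{abstract}

\section{Introduction}

This article connects two symmetries that come from different subjects: stochastic stability of spin glass Gibbs measures, and joint exchangeability of random hypergraphs with vertices on the half-line.

The first was introduced by Aizenman and Contucci \cite{AC}. In the language of random overlap structures \cite{ASS,ArCh}, it says that a random probability measure on a Hilbert space keeps its law, up to isometry, when it is reweighted by the exponential of an independent linear Gaussian field. It holds for limiting Gibbs measures of general Gaussian spin glasses wherever the free energy is differentiable \cite{ArCh}, and for the Edwards--Anderson model at every positive temperature \cite{AD}. Contucci \cite{Con} took first steps toward a classification. Arguin and Chatterjee \cite{ArCh} put forward the characterization of stochastically stable structures as an open problem, and as a route to universal statements about Gibbs measures.

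The second symmetry goes back to Aldous \cite{Ald} and Kallenberg \cite{Kal}. It underlies the theory of sparse exchangeable networks \cite{CF,VR}.

The passage from the second symmetry to the first is explicit. Take a random hypergraph whose vertices $v$ carry a label $\ell_v>0$ and an index $z_v>0$. Let each edge $e$ carry a mark $m_e>0$ and coefficients $f_e(v)>0$ at its vertices. Given orthonormal vectors $\mathbf e_v$ and a vector $\rho$ orthogonal to them, assign to $e$ the state and the weight
\begin{equation}\label{eq:construction}
\sigma_e=\rho+\sum_v f_e(v)\,\mathbf e_v,\qquad w_e=m_e\prod_v \ell_v^{-f_e(v)/z_v}.
\end{equation}
Suppose that the hypergraph is exchangeable in its labels, that the weights are summable, and that $\sum_v f_e(v)(f_e(v)-z_v)$ does not depend on $e$. Then the normalization of $\sum_e w_e\delta_{\sigma_e}$ is stochastically stable. Our main result, Theorem~\ref{thm:main}, is that \emph{every} stochastically stable structure with finitely many overlap values arises in this way.

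Earlier classifications assume more. Ruzmaikina and Aizenman \cite{RA} treat independent increments, that is, orthogonal states, and obtain mixtures of Poisson--Dirichlet laws. Arguin and Aizenman \cite{AA} allow finitely many overlap values, as we do, but require invariance under the fields with covariance $(\sigma\cdot\tau)^p$ for infinitely many $p$. They obtain Ruelle cascades \cite{Rue,BS}, up to superposition. Arguin \cite{Arg} derives Ghirlanda--Guerra identities from this robust invariance, and Panchenko \cite{Pan} proves that these identities, taken for all powers, imply ultrametricity. Recent results such as \cite{AL} identify the overlap array for particular mean-field Hamiltonians.

The general stability theorems of \cite{ArCh,AD} provide only the power $p=1$. For this power, it is shown in \cite{ArCh} that the support is a point or infinite-dimensional, and that it need not be ultrametric or lie on a sphere. We are not aware of an earlier description, even conjectural, of the whole class. The table places the known examples in our framework, together with two further families.

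\begin{center}
\begin{tabular}{ll}
\hline
Stochastically stable structure & Exchangeable hypergraph\\
\hline
Poisson--Dirichlet weights \cite{RA} & one vertex per edge\\
Ruelle cascade \cite{Rue,AA} & root-to-leaf paths of a Poisson tree\\
Product of two such one-level systems \cite{AK,ArCh} & complete bipartite graph\\
Superposition at a common velocity \cite{AA} & disjoint union\\
Section~\ref{sec:poset} & Poisson processes over a partial order\\
Section~\ref{sec:graphon} & random graph drawn from a graphon\\
\hline
\end{tabular}
\end{center}

The proof has three parts. Time reversal gives an exact scaling identity for deterministic tilts. The study of past increments is taken from \cite{RA,AA,Arg}, and the identity is a relative of the invariance principle in \cite{Pan}. Next, the identity rules out sign changes of certain linear functionals, which produces orthonormal features one layer of the weak closure at a time. A similar layering of Hilbert spaces is used in model theory \cite{CH}. Finally, we delete features at random, as in the sampling of exchangeable graphs \cite{VR}, and use the deleted part of the system to label the surviving part.

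The restriction to finitely many overlap values corresponds to finitely many steps of replica symmetry breaking. It is essential to the second part of the proof, and the case of infinitely many values remains open.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} introduces both symmetries and shows that \eqref{eq:construction} is stable. Section~\ref{sec:main} states the converse and its consequence for spin glasses. Examples follow in Section~\ref{sec:examples}, and Section~\ref{sec:conclusion} concludes. The longer proofs are collected in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We fix an infinite-dimensional separable Hilbert space with inner product $\sigma\cdot\tau$ and norm $|\sigma|$. The symbol $\spn$ refers to finite linear combinations, and $\supp f$ is the set where a function $f$ is non-zero.

Our random objects are countable structures, encoded by enumerating their elements. A function or construction is called \emph{intrinsic} if it is Borel and does not depend on the enumeration. Two random structures are \emph{equivalent}, written $\sim$, if every intrinsic real function has the same law for both. In a sum $\sum_j\varphi_j(X)$, the summand is always an intrinsic function of the pair $(X,j)$.

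\subsection{Stochastically stable overlap structures}
A \emph{random overlap structure} is a random probability measure $G$ on the unit ball. Replicas $\sigma^1,\sigma^2,\ldots$ are independent samples from $G$, the average over them is $\langle\cdot\rangle$, and their overlaps are $R_{l,l'}=\sigma^l\cdot\sigma^{l'}$. We write $G\sim G'$ if the arrays $(R_{l,l'})_{l\ne l'}$ have the same law.

\begin{defn}[Stochastic stability \cite{AC,ArCh}]
Let $g$ be a centered Gaussian field with covariance $\sigma\cdot\tau$, independent of $G$. For $t>0$, the cavity mapping sends $G$ to the probability measure
\[
\Phi_tG(d\sigma)\ \propto\ \exp\big(\sqrt t\,g(\sigma)-t|\sigma|^2/2\big)\,G(d\sigma).
\]
We call $G$ stochastically stable if $\Phi_tG\sim G$ for all $t>0$.
\end{defn}

For atomic measures on the unit sphere, invariance under one $\Phi_t$ is the quasi-stationarity of \cite{AA} for a single evolution with linear increments.

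\begin{cond}
There is a finite set $\cQ$ such that $R_{1,2}\in\cQ$ almost surely.
\end{cond}

Let $S$ be the support of $G$ in the norm topology, and let $\Sb$ be its weak closure. The elements of $S$ are called \emph{states}.

\begin{lem}[Weak closure of the support]\label{lem:closure}
Under \textup{(Fin)}, all inner products on $\Sb$ lie in $\cQ$, the set $\Sb$ is countable, and $w(\sigma):=G(\{\sigma\})>0$ for all $\sigma\in S$. If $a_n\to a$ weakly in $\Sb$ and $a_n\neq a$, then $|a_n|>|a|$ for large $n$.
\end{lem}
\begin{proof}
The pairs with inner product in $\cQ$ form a closed set of full $G\otimes G$ measure, which therefore contains $S\times S$. Taking weak limits in one argument at a time extends this to $\Sb$. Hence the points of $\Sb$ are uniformly separated, which gives countability and positivity of $w$. Finally, $a_n\cdot a=|a|^2$ for large $n$, and then $|a_n|^2=|a|^2+|a_n-a|^2$.
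\end{proof}

We encode $G$ by the \emph{configuration} $X=(Q,w)$, where $Q$ is the Gram matrix of $\Sb$ and $w=0$ outside $S$. A configuration may be decorated with further real functions on $\Sb$.

The \emph{standard enumeration} lists $S$ in order of first appearance among the replicas. A point of $\Sb$ is determined by its inner products with this list. Thus $\Sb$ is identified with the closure of the rows of the Gram matrix of $S$, and we enumerate this countable compact set by a fixed Borel rule, using the Lusin--Novikov theorem. Two decorated configurations are equivalent if and only if their standard enumerations have the same law. Without decorations this agrees with $G\sim G'$, because every state occurs among the replicas with frequency $w(\sigma)$.

\subsection{Exchangeable hypergraphs}
Fix a finite set $F\subset(0,1]$ of coefficients and an integer $k\ge(\min F)^{-2}$.

\begin{defn}[Feature system]
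A feature system $Y$ consists of
\begin{enumerate}
\item a number $q\in[0,1]$ and a countable set $V$ of features with indices $z_v>0$,
\item a countable set $S$ of states $\sigma:V\to F\cup\{0\}$ with $q+\sum_v\sigma_v^2\le1$, whose supports cover $V$,
\item positive weights $w(\sigma)$ with sum one.
\end{enumerate}
It defines an overlap structure through $\sigma\cdot\tau=q+\sum_v\sigma_v\tau_v$.
\end{defn}

We say that $\sigma$ \emph{contains} $v$ if $\sigma_v>0$. Each state contains at most $k$ features. The \emph{pattern} of $n$ replicas consists of $q$, their coordinates and the indices of the features they contain, up to renaming of the features. An infinite sample recovers $Y$. Hence the equivalence class of a random feature system is determined by the numbers $\E\langle\varphi\rangle$, where $\varphi$ ranges over the bounded Borel functions of patterns.

\begin{defn}[Exchangeable hypergraph]\label{def:hyper}
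A vertex is a pair $v=(\ell_v,z_v)\in(0,\infty)\times(0,1]$. An edge is a pair $e=(m_e,f_e)$, where $m_e>0$ and $f_e$ maps vertices to $F\cup\{0\}$. A random hypergraph $(q,\cE)$ consists of a random $q\in[0,1]$ and a random non-empty countable set $\cE$ of edges with $q+\sum_vf_e(v)^2\le1$. We require that distinct edges have distinct $f_e$, and that distinct vertices occurring in $\cE$ have distinct labels. The hypergraph is
\begin{enumerate}
\item \emph{summable} if the weights in \eqref{eq:construction} satisfy $\sum_ew_e<\infty$ almost surely,
\item \emph{exchangeable} if the law of $(q,\cE)$ is unchanged when any two disjoint bounded intervals of labels of equal length are swapped by translation,
\item \emph{balanced} if $D(e):=\sum_vf_e(v)(f_e(v)-z_v)$ is almost surely the same for all $e\in\cE$.
\end{enumerate}
\end{defn}

The common value of $D$ may be random. A summable hypergraph defines a feature system with states $f_e$ and weights proportional to $w_e$. We denote the resulting overlap structure by $G^{q,\cE}$.

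For $N\in\N$, let $\cE_N$ be the set of edges with mark at least $1/N$, all labels at most $N$ and all indices at least $1/N$. These edges have $w_e\ge N^{-1-kN}$. If the hypergraph is summable, each $\cE_N$ is therefore a finite point process, and the laws of the pairs $(q,\cE_N)$ specify the law of $(q,\cE)$. Exchangeability is then joint exchangeability in the sense of \cite{Kal}, with marks and in dimension up to $k$.

\begin{lem}[Exchangeability as resampling]\label{lem:resample}
A summable hypergraph is exchangeable if and only if, for each $K\in\N$, its law is unchanged when all labels in $(0,K]$ are replaced by independent uniform variables on $(0,K]$.
\end{lem}
\begin{proof}
Sufficiency is clear, since a swap inside $(0,K]$ preserves the uniform law. For necessity, cut $(0,K]$ into $n$ equal intervals and permute them uniformly at random. This preserves the law, and for $N\ge K$ it does not change which edges belong to $\cE_N$. Given $\cE$, the finitely many labels of $\cE_N$ in $(0,K]$ lie in distinct intervals for large $n$. Their images converge in law to independent uniform variables as $n\to\infty$.
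\end{proof}

\begin{prop}[Balanced exchangeable hypergraphs are stable]\label{prop:easy}
Let $(q,\cE)$ be summable and exchangeable, and let $(\kappa_v)$ be independent $N(0,t)$ variables, independent of it. Then the weights
\[
w'_e=w_e\exp\Big(\sum_vf_e(v)\,(\kappa_v-tz_v/2)\Big)
\]
define an equivalent feature system. If $(q,\cE)$ is also balanced, then $G^{q,\cE}$ is stochastically stable.
\end{prop}
\begin{proof}
See Appendix~\ref{app:easy}.
\end{proof}

\section{Main results: Linking stochastic stability to exchangeable hypergraphs}\label{sec:main}

\subsection{Stable structures are built from orthonormal features}
For a vector $u$, let $X^u$ be the configuration with the same $Q$ and with weights proportional to $w(\sigma)e^{u\cdot\sigma}$. Given a decoration $I$, a \emph{geometric family} is a countable family $(u_j)_{j\in J}$ in $\spn\Sb$ that is constructed intrinsically from $(Q,S,I)$. Neither $J$ nor the $u_j$ may depend on the values of the weights.

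\begin{prop}[Scaling identity]\label{prop:scaling}
Assume \textup{(Fin)} and $\Phi_tG\sim G$ for some $t>0$. On an extension of the probability space there is a random linear functional $I$ on $\spn\Sb$ with the following properties.
\begin{enumerate}
\item $(\Phi_tX,I)\sim(X,I)$, where the cavity field is independent of $(X,I)$.
\item For every geometric family and all non-negative $\varphi_j$, which may depend on $I$,
\begin{equation}\label{eq:scaling}
\E\sum_j\varphi_j(X^{u_j})=\E\sum_je^{I(u_j)}\varphi_j(X).
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
See Appendix~\ref{app:scaling}.
\end{proof}

The number $I(a)$ is the mean velocity of the cavity field at $a$ in the distant past. The functional $I$ need not be weakly continuous, so it has to be constructed on all of $\Sb$.

\begin{thm}[Feature decomposition]\label{thm:features}
In the setting of Proposition~\ref{prop:scaling}, there is a deterministic finite set $F\subset(0,1]$ such that the following holds almost surely. The set $\Sb$ has a unique point $\rho$ of minimal norm. There is an orthonormal geometric family $V$, orthogonal to $\rho$, such that
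\[
a=\rho+\sum_{v\in V}a_v\,v,\qquad a_v\in F\cup\{0\},\qquad\text{for all }a\in\Sb.
\]
Moreover, $z_v:=I(v)$ lies in $(0,1]$ for all $v\in V$.
\end{thm}
\begin{proof}
See Appendix~\ref{app:features}.
\end{proof}

Thus $G$ is the overlap structure of a feature system $Y$ with $q=|\rho|^2$.

\subsection{Stable structures satisfying (Fin) are given by balanced exchangeable hypergraphs}
Attach independent standard exponential variables $\eta_v$ to the features, and call $v$ \emph{alive} at time $r$ if $\eta_v>rz_v$. Let $Y_r$ consist of the states whose features are all alive at time $r$, with weights proportional to $w(\sigma)\exp(r\sum_v\sigma_v)$.

\begin{prop}[Invariance under deletion of features]\label{prop:thin}
For the feature system of Theorem~\ref{thm:features}, $Y_1$ is almost surely non-empty and $Y_1\sim Y$.
\end{prop}
\begin{proof}
See Appendix~\ref{app:thin}.
\end{proof}

It therefore suffices to label the features of $Y_1$. The states made of deleted features provide a scale of weights that no tilt of a surviving feature can change. Measuring against this scale gives the labels.

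\begin{thm}[Characterization of stochastic stability]\label{thm:main}
For a random overlap structure $G$ satisfying \textup{(Fin)}, the following are equivalent:
\begin{enumerate}
\item $\Phi_tG\sim G$ for some $t>0$.
\item $G$ is stochastically stable.
\item $G\sim G^{q,\cE}$ for a summable, balanced, exchangeable hypergraph $(q,\cE)$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\begin{rem}[Non-uniqueness]
The vectors $\rho$ and $v\in V$ are constructed from the Gram matrix alone. The labels are not unique, since a common rescaling of them can be absorbed into the marks.
\end{rem}

\subsection{Spin glasses with finitely many overlap values}

\begin{cor}[Finite replica symmetry breaking]\label{cor:spin}
Let $G$ be one of the following.
\begin{enumerate}
\item A limit point, in the sense of overlap arrays, of the Gibbs measures of centered Gaussian Hamiltonians on $\{-1,1\}^N$ with covariance $Nr_N(\sigma,\tau)$ and $r_N(\sigma,\sigma)=1$. The overlap is $r_N$, and the limiting free energy is assumed to exist and be differentiable at the given inverse temperature $\beta>0$.
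\item The edge overlap structure of a periodic metastate of the Edwards--Anderson model on $\mathbb Z^d$ at any $\beta>0$, for a symmetric continuous coupling law with support $\mathbb R$.
\end{enumerate}
If the overlap distribution of $G$ has finite support, then $G\sim G^{q,\cE}$ for a summable, balanced, exchangeable hypergraph.
\end{cor}
\begin{proof}
These structures are stochastically stable by \cite[Section 1.2]{ArCh} and \cite[Section 4.1]{AD}, respectively. Apply Theorem~\ref{thm:main}.
\end{proof}

The Hamiltonian is not perturbed here. The corollary does not decide how many overlap values a given model has.

\section{Known and new families within the classification}\label{sec:examples}

All Poisson processes below have unit rate on $(0,\infty)$, and all marks equal one. For such a process $(\ell_i)$ and $\zeta\in(0,1)$, the sum $\sum_i\ell_i^{-1/\zeta}$ is positive $\zeta$-stable. In particular, it has finite moments of all positive orders below $\zeta$.

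\subsection{Cascades over partial orders}\label{sec:poset}
Let $P$ be a finite partially ordered set. Choose $f_p>0$ with $q+\sum_pf_p^2\le1$, and $\zeta_p\in(0,1)$ with $\zeta_p<\zeta_{p'}$ whenever $p<p'$. For $\alpha\in\N^P$, let $\alpha_{<p}$ and $\alpha_{\le p}$ denote the restrictions to the corresponding subsets of $P$.

For each $p$ and each value of $\alpha_{<p}$, take an independent Poisson process, and let $\ell_p(\alpha_{\le p})$ be its $\alpha_p$-th point. The edge $\alpha$ has the vertices $(\ell_p(\alpha_{\le p}),\zeta_pf_p)$, with coefficients $f_p$. The weights and overlaps are
\[
w_\alpha=\prod_p\ell_p(\alpha_{\le p})^{-1/\zeta_p},\qquad
\sigma_\alpha\cdot\sigma_{\alpha'}=q+\sum_pf_p^2\,\one\{\alpha_{\le p}=\alpha'_{\le p}\}.
\]
Balance is immediate. A swap of intervals preserves the law of each Poisson process and permutes the independent processes above it, so the hypergraph is exchangeable.

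Summability follows by induction on $|P|$. Remove all $p$ at which $\zeta_p$ takes its largest value $\zeta$. These are maximal elements of $P$. Choose a positive $\theta<\zeta$ above all remaining $\zeta_p$. Given the remaining processes, subadditivity of $x^\theta$ bounds the expectation of $(\sum_\alpha w_\alpha)^\theta$ by a constant times the total weight of the smaller cascade with parameters $\zeta_p/\theta$.

A single point gives Poisson--Dirichlet weights, and a chain gives a Ruelle cascade. An antichain gives a product of independent Poisson--Dirichlet systems. For two points, this is the non-ultrametric example of \cite{AK,ArCh}; see also \cite{BK}. General orders are counterparts of the arrays exchangeable over directed acyclic graphs in \cite{JLSY}.

\subsection{Superpositions}
The union of two independent summable, balanced, exchangeable hypergraphs with the same deterministic $q$ and $D$ has the same three properties. For instance, one may superpose two-level cascades with $f_1=f_2$ fixed and the same value of $\zeta_1+\zeta_2$. Balance is thus the condition of a common velocity noted in \cite[Section 1.5]{AA}.

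\subsection{Graphons}\label{sec:graphon}
Let $W:[0,1]^2\to[0,1]$ be symmetric with positive integral. Give the points $\ell_i$ of a Poisson process independent uniform types $U_i$, and join each pair $i\ne j$ independently with probability $W(U_i,U_j)$. Take $q=0$, all coefficients $1/\sqrt2$ and all indices $\zeta/\sqrt2$, where $\zeta\in(0,1)$. The weights $(\ell_i\ell_j)^{-1/\zeta}$ are summable, so we obtain a stable structure with overlap values $0$, $1/2$ and $1$.

A path with three edges violates ultrametricity. The overlaps record the line graph, and by Whitney's theorem they detect complete subgraphs on four or more vertices. Hence the complete $r$-partite graphons, $r\ge3$, give pairwise inequivalent structures for the same $\zeta$.

\subsection{Unequal coefficients}
Give the points of a Poisson process a common index $z<3/5$, and let $q=0$. For each ordered pair $i\ne j$, take the edge with coefficient $4/5$ at $i$ and $3/5$ at $j$. This hypergraph is summable, balanced and exchangeable. Every state has exactly one state at overlap $24/25$, namely its reversal. So two replicas have this overlap with positive probability, while three replicas never have it pairwise. In a Ruelle cascade, every overlap value occurs pairwise among arbitrarily many replicas.

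\section{Conclusion}\label{sec:conclusion}
For finitely many overlap values, stochastic stability under one linear cavity field is equivalent to a representation by a balanced exchangeable hypergraph. Ruelle cascades are the tree-shaped members of a much larger class, which already contains graphon models when there are three overlap values.

The main open question concerns infinitely many values. The stable laws form a closed set \cite{ArCh}, so all weak limits of the structures $G^{q,\cE}$ are stable. We do not know whether there are others. Our induction over the norms occurring in $\Sb$ does not extend to that case.

\appendix
\section{Proofs}\label{app}

\subsection{Proof of Proposition~\ref{prop:easy}}\label{app:easy}
The weights $w'_e$ are those of the hypergraph with labels
\[
\ell'_v=\ell_v\exp(-z_v\kappa_v+tz_v^2/2).
\]
With $s=tz_v^2$, the transition density of this move is
\[
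\frac1{\sqrt{2\pi s\,\ell\ell'}}\exp\Big(-\frac{(\log\ell'-\log\ell)^2}{2s}-\frac s8\Big),
\]
which is symmetric in $(\ell,\ell')$. For $K\in\N$, perform the move at $v$ only if both $\ell_v\le K$ and $\ell'_v\le K$. By symmetry, this truncated move preserves the uniform law on $(0,K]$. By Lemma~\ref{lem:resample}, it preserves the law of $(q,\cE)$.

As $K\to\infty$, the weight of $e$ after the truncated move converges to $w'_e$. It is bounded by $w_e\exp(\sum_{v\in\supp f_e}|\kappa_v|)$. These bounds are almost surely summable, because their conditional expectations are at most a constant times $w_e$. Hence the weights converge in $\ell^1$, and $\E\langle\varphi\rangle$ converges for every bounded function $\varphi$ of patterns. This proves the first claim.

With $\kappa_v=\sqrt t\,g(\mathbf e_v)$, the weights of $\Phi_tG^{q,\cE}$ are proportional to
\begin{equation}\label{eq:cavity}
w_e\exp\Big(\sum_v f_e(v)\kappa_v-\frac t2\sum_vf_e(v)^2\Big)=w'_e\,e^{-tD(e)/2}.
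\end{equation}
In the balanced case, the last factor cancels on normalization.\qed

\subsection{Proof of Proposition~\ref{prop:scaling}}\label{app:scaling}
A \emph{step} draws a centered Gaussian field $\kappa$ on $\Sb$ with covariance $tQ$, multiplies $w(\sigma)$ by $\exp(\kappa(\sigma)-t|\sigma|^2/2)$ and normalizes.

\emph{Step 1: The infinite past.} Start from a copy of $X$ and apply $T$ independent steps, with fields $\kappa_T,\ldots,\kappa_1$ in this order. Call the result $X_0$. Since $\Phi_tX\sim X$, we have $X_0\sim X$, and the equivalence classes of $(X_0,\kappa_1,\ldots,\kappa_T)$ are consistent in $T$. Kolmogorov's extension theorem, applied in the standard enumeration of $X_0$, gives a decorated configuration $(X_0,\kappa_1,\kappa_2,\ldots)$. Extending the original probability space, we may take $X_0=X$.

Let $X'$ be obtained from $X$ by one further independent step, with field $\kappa$. Then
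\begin{equation}\label{eq:shift}
(X',\kappa,\kappa_1,\kappa_2,\ldots)\sim(X,\kappa_1,\kappa_2,\kappa_3,\ldots),
\end{equation}
because this holds by construction for every finite truncation.

\emph{Step 2: The past velocity.} Put $\bar\kappa_j=(\kappa_1+\dots+\kappa_j)/j$. In the construction with $T$ steps, $X_0$ and its standard enumeration depend on the fields only through $\bar\kappa_T$. Therefore, given $(X,\bar\kappa_T)$, the differences $\bar\kappa_j-\bar\kappa_{j+1}$, $j<T$, are independent centered Gaussian fields with covariances $tQ/(j(j+1))$.

These covariances are summable, so $I(a):=\lim_T\bar\kappa_T(a)/t$ exists almost surely for all $a\in\Sb$. Each $\kappa_j$ almost surely respects the linear relations among the points of $\Sb$. Hence $I$ extends linearly to $\spn\Sb$.

Given $(X,\bar\kappa_T)$, the field $\kappa_1-\bar\kappa_T$ is centered Gaussian with covariance $(1-1/T)tQ$. Letting $T\to\infty$ shows that, given $(X,I)$, the field $\kappa_1$ is Gaussian with mean $tI$ and covariance $tQ$.

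Prepending a term does not change a Ces\`aro limit. So \eqref{eq:shift} gives $(X',I,\kappa)\sim(X,I,\kappa_1)$, which contains the first claim.

\emph{Step 3: Tilting.} Tilting $X'$ by $u$ amounts to replacing $\kappa(a)$ by $\kappa(a)+u\cdot a$. A geometric family is the same for $X$ and $X'$. The Cameron--Martin formula, applied conditionally on $(X,I)$ and for each $j$, gives
\begin{align*}
\E\sum_j\varphi_j(X^{u_j})=\E\sum_j\varphi_j\big((X')^{u_j}\big)
&=\E\sum_j\varphi_j(X')\exp\Big(\frac{\kappa(u_j)}t-\frac{|u_j|^2}{2t}\Big)\\
&=\E\sum_j\varphi_j(X)\exp\Big(\frac{\kappa_1(u_j)}t-\frac{|u_j|^2}{2t}\Big).
\end{align*}
By Step 2, the last exponential has conditional expectation $e^{I(u_j)}$ given $(X,I)$.\qed

\subsection{Proof of Theorem~\ref{thm:features}}\label{app:features}
For $u\in\spn\Sb$, the function $\sigma\mapsto u\cdot\sigma$ takes finitely many values on $S$. Let $C(u)\subset S$ be the set where it is maximal.

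\begin{lem}[Positive velocity]\label{lem:positive}
Let $(u_j)$ be a geometric family with $C(u_j)\ne S$ for all $j$. Let $B_j\subset C(u_j)$ be non-empty sets, constructed intrinsically from $(Q,S,I)$, such that each state lies in only finitely many $B_j$. Then almost surely $I(u_j)>0$ for all $j$.
\end{lem}
\begin{proof}
Let $n(\sigma)$ be the number of $j$ with $\sigma\in B_j$, and put
\[
p_j(X)=\one\{I(u_j)\le0\}\sum_{\sigma\in B_j}\frac{w(\sigma)}{n(\sigma)}.
\]
Then $\sum_jp_j\le1$. By \eqref{eq:scaling}, we have $\E\sum_jp_j(X^{su_j})\le\E\sum_jp_j(X)$ for $s>0$. As $s\to\infty$, the term $p_j(X^{su_j})$ tends to $p_j(X)/w(C(u_j))$. Fatou's lemma yields
\[
\E\sum_j\frac{p_j(X)}{w(C(u_j))}\le\E\sum_jp_j(X)\le1.
\]
Since $w(C(u_j))<1$, all $p_j(X)$ vanish almost surely.
\end{proof}

\emph{Step 1: The root.} By Lemma~\ref{lem:closure}, the points of minimal norm in $\Sb$ form a weakly compact set without accumulation points. So there are finitely many. Apply Lemma~\ref{lem:positive}, with $B_j=C(u_j)$, to the finite family of all $\pm a$ such that $a$ has minimal norm and $a\cdot\sigma$ is not constant on $S$. It gives both $I(a)>0$ and $I(-a)>0$, so this family is empty.

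Thus a point $\rho$ of minimal norm satisfies $\rho\cdot b=|\rho|^2$ for all $b\in\Sb$. Applying this to a second point of minimal norm shows that $\rho$ is unique.

\begin{lem}[No sign changes]\label{lem:sign}
Let $(u_j,u'_j)$ be a geometric family of pairs of vectors orthogonal to $\rho$. Suppose that each state is orthogonal to both $u_j$ and $u_j'$ for all but finitely many $j$. Then almost surely, for all $j$, the vectors $u_j$ and $u'_j$ are linearly dependent. Moreover, if $u_j\cdot\sigma>0$ for some state, then $u_j\cdot\sigma\ge0$ for all states and $I(u_j)>0$.
\end{lem}
\begin{proof}
Fix rational numbers $\lambda,\lambda'$ and put $h_j=\lambda u_j+\lambda'u'_j$. Keep those $j$ for which $h_j$ is positive at some state. For these $j$ we have $C(h_j)\ne S$, since $h_j\cdot\rho=0$ and $\rho\in\Sb$. Each state lies in finitely many of the sets $C(h_j)$. Lemma~\ref{lem:positive} gives $I(h_j)>0$.

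The same holds for $(-\lambda,-\lambda')$. Therefore no rational combination of $u_j$ and $u'_j$ takes both signs on $S$. The choice $(\lambda,\lambda')=(1,0)$ proves the second claim.

Suppose that $u_j$ and $u_j'$ are linearly independent. They lie in the closed span of $S$, so they are also independent as functions on $S$. Then there are two states at which their values form an invertible matrix. Some rational combination is positive at one of these states and negative at the other, a contradiction.
\end{proof}

\emph{Step 2: The features.} Let $r_1<\dots<r_d$ be the elements of $\cQ$. Put $L_0=\emptyset$ and $L_i=\{a\in\Sb:|a|^2\le r_i\}$. Each $L_i$ is weakly compact, and its accumulation points lie in $L_{i-1}$.

We construct orthonormal geometric families $V_i\perp\rho$ and deterministic finite sets $F_i\subset(0,1]$ such that $L_i\subset\rho+\spn V_i$ and
\[
I(v)>0,\qquad a\cdot v\in F_i\cup\{0\}\qquad\text{for all }v\in V_i,\ a\in\Sb.
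\]
Start with $V_0=\emptyset$ and $F_0=\{1\}$, and suppose that $V_{i-1}$ is given. By Bessel's inequality, the number of non-zero terms in
\[
a^\circ:=a-\rho-\sum_{v\in V_{i-1}}(a\cdot v)\,v,\qquad a\in\Sb,
\]
has a deterministic bound. Hence $a^\circ\in\spn\Sb$. By Step 1, $a^\circ$ is the projection of $a$ onto the orthogonal complement of $\{\rho\}\cup V_{i-1}$. The numbers $a^\circ\cdot b=a^\circ\cdot b^\circ=a\cdot b^\circ$, for $a,b\in\Sb$, range over a deterministic finite set. Define
\[
U=\{a^\circ:a\in L_i\}\setminus\{0\}.
\]

We claim that each $b\in\Sb$ is orthogonal to all but finitely many elements of $U$. Otherwise there are distinct $a_n\in L_i$ with $|a_n^\circ\cdot b|$ bounded away from zero. A subsequence converges weakly to some $a\in L_{i-1}$. Along it, $a_n^\circ\cdot b=a_n\cdot b^\circ\to a^\circ\cdot b=0$, which is a contradiction.

It follows that each $u\in U$ is orthogonal to all but finitely many $u'\in U$. So Lemma~\ref{lem:sign} applies to the pairs $(u,u')\in U^2$ with $u\cdot u'\neq0$, which include the pairs $(u,u)$. If $u=a^\circ$, then $u\cdot a=|u|^2>0$, so $u$ is positive at some state. We conclude that every $u\in U$ is non-negative on $\Sb$ and has $I(u)>0$. Any two elements of $U$ are either orthogonal or positive multiples of each other.

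The family $V_i=V_{i-1}\cup\{u/|u|:u\in U\}$ now has the required properties. The new coordinates $(u\cdot b)/|u|$ range over a deterministic finite set. Take $V=V_d$ and $F=F_d$.

From here on, we identify $a\in\Sb$ with the function $(a_v)_{v\in V}$, so that $\rho$ becomes $0$. Weak convergence in $\Sb$ means that each coordinate is eventually equal to its limit. Passing to a subsequence gives the following fact.
\begin{itemize}
\item[$(*)$] If $a_n\to a$ weakly in $\Sb$ and $a_n\neq a$, then along a subsequence $a_n=a+b_n$, where $b_n\ne0$ and the supports of $a,b_1,b_2,\ldots$ are pairwise disjoint.
\end{itemize}
Since $0\in\Sb$, either $0$ is a state or there are infinitely many states with disjoint supports. In particular, each feature is missing from some state. Each feature is also contained in some state, since it lies in the closed span of $S$.

\emph{Step 3: The indices.} Identity \eqref{eq:scaling} specializes to
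\begin{equation}\label{eq:single}
\E\sum_v\varphi_v(Y^{s_vv})=\E\sum_ve^{s_vz_v}\varphi_v(Y),
\end{equation}
where $s_v$ is any Borel function of $z_v$. Write $\partial_v$ for the derivative along $s\mapsto Y^{sv}$ at $s=0$. Let $\varphi_v$ be continuously differentiable along this curve, with $\E\sum_v|\partial_v\varphi_v|<\infty$. Apply \eqref{eq:single} to $z_v\,\partial_v\varphi_v$ with $s_v=s$, and integrate over $s<0$. This gives
\begin{equation}\label{eq:ibp}
\E\sum_vz_v\Big(\varphi_v(Y)-\lim_{s\to-\infty}\varphi_v(Y^{sv})\Big)=\E\sum_v\partial_v\varphi_v(Y).
\end{equation}
The same computation for $|\partial_v\varphi_v|$ justifies the use of Fubini's theorem.

Let $\pi_v=\langle\one\{\sigma_v>0\}\rangle$. Then $\sum_v\pi_v\le k$ and $\partial_v\pi_v=\langle\sigma_v\rangle(1-\pi_v)\in[0,\pi_v]$. Also $\pi_v(Y^{sv})\to0$ as $s\to-\infty$. With $\varphi_v=\pi_v\one\{z_v>1\}$, identity \eqref{eq:ibp} yields
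\[
\E\sum_v(z_v-1)\,\pi_v\,\one\{z_v>1\}\le0.
\]
Since $\pi_v>0$, we have $z_v\le1$ for all $v$.\qed

\subsection{Proof of Proposition~\ref{prop:thin}}\label{app:thin}
Each state survives until time $1$ with probability at least $e^{-k}$. Either $0$ is a state, and then it always survives, or infinitely many states with disjoint supports survive almost surely. So for $r\le 1$, the system $Y_r$ is non-empty. So is the system $Y_r\setminus v$ obtained by removing all states that contain $v$.

Averaging over $(\eta_v)$ shows that \eqref{eq:single} remains valid when $\varphi_v$ also depends on these variables. Since $(Y^{sv})_r=(Y_r)^{sv}$, the system $Y_r$ satisfies \eqref{eq:single}, and hence \eqref{eq:ibp}.

Let $\Psi(Y)=\langle\varphi\rangle$, where $\varphi$ is a function of the pattern of $n$ replicas with $|\varphi|\le1$. Then
\[
|\partial_v\Psi(Y)|\le2n\pi_v,\qquad|\Psi(Y)-\Psi(Y\setminus v)|\le2n\pi_v.
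\]
Consequently,
\[
\mathcal L\Psi(Y):=\sum_v\Big[\partial_v\Psi(Y)-z_v\big(\Psi(Y)-\Psi(Y\setminus v)\big)\Big]
\]
converges absolutely and is bounded by $4nk$. We claim that
\begin{equation}\label{eq:dynkin}
\E\Psi(Y_1)-\E\Psi(Y)=\int_0^1\E\,\mathcal L\Psi(Y_r)\,dr.
\end{equation}

Condition on $Y$, and let only the first $M$ features die and contribute to the factor $\exp(r\sum_v\sigma_v)$. For this process $Y^M_r$, Dynkin's formula gives \eqref{eq:dynkin} with the sum in $\mathcal L$ restricted to these $M$ features. The unnormalized weights are bounded by $e^kw(\sigma)$, so they converge in $\ell^1$ as $M\to\infty$. Thus each summand converges, and $\sum_v|\pi_v(Y_r^M)-\pi_v(Y_r)|\to0$. The bounds above and dominated convergence prove \eqref{eq:dynkin}.

Finally, $\Psi((Y_r)^{sv})\to\Psi(Y_r\setminus v)$ as $s\to-\infty$. So \eqref{eq:ibp} for $Y_r$ says that $\E\,\mathcal L\Psi(Y_r)=0$. Hence $\E\Psi(Y_1)=\E\Psi(Y)$ for all $\varphi$, that is, $Y_1\sim Y$.\qed

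\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
The implication $3\Rightarrow2$ is Proposition~\ref{prop:easy}, and $2\Rightarrow1$ is trivial. Assume statement 1, and let $Y$ be the feature system of Theorem~\ref{thm:features}.

\emph{Step 1: A partial order on the features.} For $\delta\in\{1,1/2,1/3,\ldots\}$, let $S_\delta$ be the set of states whose features all have index at least $\delta$. Let $\Sb_\delta$ be its weak closure. For $v\in V$, take the largest $\delta$ such that some state of $S_\delta$ contains $v$. Let $A_v$ consist of those elements of the weakly compact set $\{a\in\Sb_\delta:a_v>0\}$ whose support has minimal size.

The set $A_v$ is finite, since by $(*)$ an accumulation point would have smaller support. Let $P(v)$ be the union of the supports of its elements. Then $P(v)$ is finite and contains $v$.

We claim that every state containing $v$ contains all of $P(v)$. Consider the pairs $j=(v,u)$ with $u\in P(v)$ for which
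\[
B_j=\{\sigma\in S:\sigma_v>0,\ \sigma_u=0\}
\]
is non-empty. Here $B_j\subset C(-u)\ne S$, and each state lies in finitely many $B_j$. Lemma~\ref{lem:positive}, with $u_j=-u$, gives $-z_u>0$. So there are no such pairs, which proves the claim.

The claim passes to weak limits. Hence every $a\in A_v$ has support exactly $P(v)$, and $P(u)\subset P(v)$ for all $u\in P(v)$.

Next consider the pairs $u\ne v$ with $u\in P(v)$ and $v\in P(u)$. A state that contains one member of such a pair contains both. By Lemma~\ref{lem:sign}, $u$ and $v$ would be linearly dependent, so there are no such pairs. We have shown that
\begin{equation}\label{eq:order}
u\in P(v)\setminus\{v\}\quad\Longrightarrow\quad P(u)\subset P(v)\setminus\{v\}.
\end{equation}

We also need that $0\in\Sb_\delta$ for some $\delta$. Take the largest $\delta$ with $S_\delta\ne\emptyset$. The points of $\Sb_\delta$ with support of minimal size again form a finite set. Apply Lemma~\ref{lem:positive} to the finite family of all $-u$, where $u$ lies in one of their supports. It shows that this family is empty, as required.

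\emph{Step 2: The labels.} Call a feature \emph{red} if it is alive at time $1$, and \emph{blue} otherwise. For $a\in\Sb$ with red support, put
\[
Z(a)=\sum_{\sigma\in S}w(\sigma)\,\one\{\sigma_u=a_u\text{ for all red }u\}.
\]
Almost surely, $Z(a)>0$ for every $a$ with red support in the countable set $\bigcup_\delta\Sb_\delta$. This is clear if $a$ is a state. Otherwise, $(*)$ provides states $a+b_n\in S_\delta$ with disjointly supported $b_n$. These supports are entirely blue independently of each other, each with probability at least $(1-e^{-\delta})^k$. So one of them is.

Let $v$ be a feature of $Y_1$. It lies in a state with red support, so every element of $P(v)$ is a feature of $Y_1$. By \eqref{eq:order}, we can define, by induction on $|P(v)|$,
\[
x_v=\frac1{|A_v|}\sum_{a\in A_v}\frac1{a_v}\Big(\log\frac{Z(a)}{Z(0)}-\sum_{u\in P(v)\setminus\{v\}}a_ux_u\Big).
\]
For the features $v$ and the states $\sigma$ of $Y_1$, set
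\[
\ell_v=e^{-z_vx_v},\qquad m_\sigma=\frac{w(\sigma)}{Z(0)}\exp\Big(\sum_v\sigma_v(1-x_v)\Big).
\]
Then $m_\sigma\prod_v\ell_v^{-\sigma_v/z_v}$ is proportional to the weight of $\sigma$ in $Y_1$. Let $\cE$ be the collection of the states of $Y_1$, with these marks, labels and indices.

Now replace $Y$ by $Y^{su}$, where $u$ is a feature of $Y_1$, and keep the colors. The sets $A_v$ do not change. The ratio $Z(a)/Z(0)$ is multiplied by $e^{sa_u}$, and $w(\sigma)/Z(0)$ is multiplied by $e^{s\sigma_u}$. By induction, $x_v$ increases by $s\one\{v=u\}$. Thus $\ell_u$ is multiplied by $e^{-sz_u}$, while all other labels and all marks stay fixed.

Write $\cE^{v\to y}$ for $\cE$ with the label of $v$ replaced by $y$. Taking $s_v=-(\log\lambda)/z_v$ in \eqref{eq:single}, we obtain
\begin{equation}\label{eq:lebesgue}
\E\sum_v\psi_v(\cE^{v\to\lambda\ell_v})=\frac1\lambda\,\E\sum_v\psi_v(\cE),\qquad\lambda>0,
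\end{equation}
for all non-negative $\psi_v$, which may also depend on $q$. The sums run over the features of $Y_1$.

Let $\psi_v$ indicate that $v$ shares its label with another feature. By Fubini's theorem, the left side of \eqref{eq:lebesgue} vanishes for almost every $\lambda$. Hence the labels are almost surely distinct. So $(q,\cE)$ is a summable hypergraph in the sense of Definition~\ref{def:hyper}. Its feature system is $Y_1$, and Proposition~\ref{prop:thin} gives $G^{q,\cE}\sim G$.

\emph{Step 3: Exchangeability.} Fix integers $N\ge K$. Substituting $y=\lambda\ell_v$ and using \eqref{eq:lebesgue}, we get
\begin{align*}
&\E\sum_v\frac{\one\{\ell_v\le K\}}K\int_0^K\psi_v(\cE^{v\to y})\,dy\\
&\qquad=\frac1K\int_0^\infty\E\sum_v\ell_v\one\{\ell_v\le K,\ \lambda\ell_v\le K\}\,\psi_v(\cE^{v\to\lambda\ell_v})\,d\lambda\\
&\qquad=\frac1K\,\E\sum_v\one\{\ell_v\le K\}\,\psi_v(\cE)\int_{\ell_v/K}^\infty\frac{\ell_v}{\lambda^2}\,d\lambda
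=\E\sum_v\one\{\ell_v\le K\}\,\psi_v(\cE).
\end{align*}
Let $V_*$ be the finite set of vertices of $\cE_N$ with label at most $K$. Moving a label within $(0,K]$ does not change which features belong to $V_*$. Take
\[
\psi_v=\chi(q,\cE_N)\,\frac{\one\{v\in V_*\}}{\max(1,|V_*|)}
\]
for an arbitrary bounded measurable $\chi\ge0$. The identity then says that the law of $(q,\cE_N)$ is invariant under the following move: choose an element of $V_*$ uniformly, if there is one, and resample its label uniformly on $(0,K]$.

If this move is repeated, the probability that every element of $V_*$ has been resampled tends to one. So the law of $(q,\cE_N)$ is invariant under independent resampling of all labels in $(0,K]$. Since $N\ge K$ was arbitrary, Lemma~\ref{lem:resample} shows that $(q,\cE)$ is exchangeable.

\emph{Step 4: Balance.} The features and their indices are functions of $(Q,I)$. The first part of Proposition~\ref{prop:scaling} therefore gives $\Phi_tY\sim Y$ as feature systems, and the same holds for $Y_1\sim Y$. The quantity $D$ is a bounded function of the pattern of one replica. By \eqref{eq:cavity} and the first part of Proposition~\ref{prop:easy}, the average in $Y_1$ satisfies
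\[
\E\langle D\rangle=\E\,\frac{\langle De^{-tD/2}\rangle}{\langle e^{-tD/2}\rangle}.
\]
The ratio on the right is at most $\langle D\rangle$, with equality only if $D$ is constant on the states. Hence $(q,\cE)$ is balanced, and statement 3 follows.\qed

\end{document}
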